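# K-User Interference Channels with Rate-Limited Feedback: The Capacity Region for Equal Cross Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user interference channel with equal cross gains, arbitrary direct gains, and a feedback link of arbitrary rate from each receiver to its own transmitter. Earlier work on this channel with feedback and $K\ge3$ concerns equal direct gains and equal rates, and for finite feedback rates even that case was open. Under the linear deterministic model, we find the whole capacity region whenever no direct gain equals the cross gain. This settles a conjecture of Ashraphijuo, Aggarwal and Wang. The conjecture holds under weak interference and fails under very strong interference, where one bit of feedback is worth $K-1$ bits of sum rate. Under the Gaussian model, we find the capacity region to within a number of bits that does not depend on the gains or the feedback rates, outside an explicit set of gain ratios. The relative measure of this set vanishes as $\mathsf{INR}^{-1/4}$, which improves on the known results even without feedback. In our scheme every receiver returns a bin index of the same aligned sum, so that one feedback link can serve many users.

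## I. Introduction

The capacity region of the two-user Gaussian interference channel (IC) is known to within a constant number of bits, both without feedback [1] and with unlimited feedback [2]. Vahid, Suh and Avestimehr [3] studied the range in between. In their scheme a receiver returns only a bin index of the superposition it observes, and its transmitter removes its own contribution and relays the rest. Their converse charges the dependence between the users to the entropy of the feedback. They concluded that a feedback bit adds at most one bit of capacity.

Much less is known for $K\ge3$ users, even in the symmetric IC, which has one direct gain and one cross gain. Let $C_0$ and $C_\infty$ be its symmetric capacities with no feedback and with unlimited feedback. For feedback links of rate $C$, Ashraphijuo, Aggarwal and Wang [4] achieved the symmetric rate
$$\min\{C_\infty,\;C_0+C\} \tag{1}$$
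under the linear deterministic model, gave a Gaussian counterpart, and conjectured that (1) is optimal. We address two questions: (i) is a feedback bit still worth at most one bit when $K\ge3$? (ii) what is the capacity region when the rates, the direct gains and the feedback links differ from user to user?

Under the linear deterministic model of [5], we show that the capacity region is an explicit polytope, provided that no direct gain equals the cross gain. For the symmetric IC, (1) is correct under weak interference. Under very strong interference the capacity is $\min\{C_\infty,\,C_0+(K-1)C\}$. These results are in Section V.

Under the Gaussian model, the same polytope is within $O(K)$ bits per user of the capacity region, unless the ratio of some direct gain to the cross gain is very close to a simple fraction. Some exception of this kind is unavoidable. Ours has vanishing measure, and with enough feedback it shrinks to a neighborhood of the ratio one. These results are in Section VI.

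**Related Work:** For the symmetric IC without feedback, Jafar and Vishwanath [6] found the symmetric generalized degrees of freedom. Ordentlich, Erez and Nazer [7] approximated the sum capacity outside an outage set, a type of statement also used in [8]. Their outage set is a fraction $2^{-c}$ of the gains and their gap grows linearly in $c$. Here the fraction tends to zero while the gap stays fixed. Chaaban and Sezgin [9] extended [7] to the capacity region under strong interference. Mohajer, Tandon and Poor [10] treated the symmetric rate with unlimited feedback. Using feedback to learn the sum of the interfering codewords appears in [10] and [4]. Etkin and Ordentlich [11] showed that, without feedback, a fully connected real IC with rational gains has fewer than $K/2$ degrees of freedom when $K\ge3$.

Besides the two ideas of [3] described above, we use several known tools. These are alignment by a shared linear code [12], [13], Diophantine separation of signals [11], [14], random relay maps analyzed through distinguishability [5], discrete inputs with interference treated as noise [15], and multiplicative hashing [16].

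Section II gives the models and Section III an example. Section IV describes a scheme common to both models, which Sections V and VI apply. Section VII concludes.

## II. Problem Formulation and Network Model

There are $K\ge2$ users with independent uniform messages $W_k\in\{1,\dots,2^{NR_k}\}$, sent over $N$ channel uses. At time $t$, receiver $k$ observes $Y_{k,t}$ and returns a symbol $F_{k,t}$ that is a function of $Y_k^t$. The feedback alphabets satisfy $\sum_{t=1}^N\log|\mathcal F_{k,t}|\le NC_k$. The input $X_{k,t}$ is a function of $(W_k,F_k^{t-1})$, and receiver $k$ estimates $W_k$ from $Y_k^N$. The capacity region $\mathcal C$ is the closure of the set of rate vectors achievable with vanishing average error probability.

Logarithms are in base two. The subscript $-k$ means all users other than $k$, and $C(J)=\sum_{j\in J}C_j$. For a scalar $c$, the vector $(R-c)^+$ has entries $\max(R_k-c,0)$.

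**1- Linear Deterministic Interference Channel:** The direct gains $n_k$ and the cross gain $m$ are non-negative integers with maximum $\bar n$. The inputs lie in $\mathbb F_2^{\bar n}$, and
$$Y_k=\mathbf S^{\bar n-n_k}X_k+\mathbf S^{\bar n-m}\sum_{j\ne k}X_j ,$$
where $\mathbf S$ shifts a vector down by one level.

**2- Gaussian Interference Channel:** The inputs are real with average power at most one, and
$$Y_k=h_kX_k+g\sum_{j\ne k}X_j+Z_k .$$
The noises are independent $\mathcal N(0,1)$, and $h_k=\sqrt{\mathsf{SNR}_k}$ and $g=\sqrt{\mathsf{INR}}$ are positive. In this model we set $n_k=(\log h_k)^+$ and $m=(\log g)^+$.

One polytope describes the answer under both models.

**Definition 1.** $\mathcal R$ is the set of $R\in\mathbb R_+^K$ for which there are $v_1,\dots,v_K\ge0$, with $v_k+v_l\le m$ for all $k\ne l$, such that for every $k$
$$R_k\le (n_k-m)^++v_k, \tag{2a}$$
$$R_k\le (n_k-2m)^++2v_k+C_k, \tag{2b}$$
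$$R_k\le n_k+\sum_{j\ne k}C_j. \tag{2c}$$

In our scheme, $v_k$ is the rate of the part of user $k$'s data that the other receivers can hear.

## III. Motivating Example

Take the linear deterministic IC with $K=3$, $n_k=1$, $m=6$ and $C_k=1$. Here $C_0=1$, so (1) predicts a symmetric capacity of $2$. We achieve $3$.

In each slot, transmitter $k$ puts three fresh bits $a_k,b_k,c_k$ on levels 1–3 and leaves level 6 empty. Receiver $k$ sees the sums of the other users' bits on levels 1–3, and it sees $a_k$ on level 6. It can therefore find $b_k$ and $c_k$ if it learns
$$b=b_1+b_2+b_3,\qquad c=c_1+c_2+c_3 .$$

Receiver 1 returns its level 2, receiver 2 returns its level 3, and receiver 3 returns the sum of its levels 2 and 3. After adding their own bits, the transmitters know $b$, $c$ and $b+c$, respectively. In the next slot they send $(b,0)$, $(0,c)$ and $(b+c,b+c)$ on levels 4–5, along with new fresh bits. On these levels the receivers see $(b+c,b)$, $(c,b+c)$ and $(b,c)$. Each recovers $b$ and $c$, so the rate tends to $3$ per user.

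Three features of this example carry over to the general scheme.

- The users share a linear code, so the interference takes up no more room than the largest interferer.
- After removing its own part, every transmitter holds a bin index of the *same* total sum.
- Different links carry different bin indices, and a receiver with strong cross links collects $K-1$ of them.

## IV. A Generic Achievable Scheme

Fix $v_1,\dots,v_K$ as in Definition 1. The scheme runs over $\nu$ slots. Common signals take values in a group $\mathbb G$, which is a binary vector space in Section V and $\mathbb R/\mathbb Z$ in Section VI.

**Codebook Generation:** For each slot, draw the following independently and reveal them to all nodes:

- a homomorphism $\Theta$ from a group of *labels* to $\mathbb G$;
- for each user $j$, a binning function $\chi_j$;
- for each user $j$, a table $\rho_j$ that assigns an independent uniform element of $\mathbb G$ to every possible history of bin indices.

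We omit the slot index from these objects.

**Encoding:** In slot $t$, user $j$ draws a uniform label $A_j\in\mathcal A_j$ and a uniform private symbol $P_j$ with $L_j$ possible values. Its input is formed from $P_j$ and the common signal
$$V_j=\Theta(A_j)+\rho_j(G_j^{t-1}),$$
where $G_j^{t-1}$ is its history of bin indices. Write $U_k=\sum_{j\ne k}V_j$ and $T=V_k+U_k$. Let $\mathcal B_k$ be a finite set that contains every value of $\sum_{j\ne k}A_j$.

**Feedback Strategy:** Receiver $j$ applies $\chi_j$ to its output and returns the result. Transmitter $j$ subtracts the bin index of a term it knows. It obtains $G_j$, which is a bin index of $T$ up to noise and carries.

**Decoding:** For the analysis we give receiver $k$ discrete side information $E_t$ in slot $t$, and later subtract its entropy. A *path* is a sequence of pairs $(\hat a,\hat b)\in\mathcal A_k\times\mathcal B_k$, one per slot. Under each model we will verify two properties.

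**(P1)** From a path and the side information, the receiver computes, slot by slot, values $\hat V_k,\hat U_k$ and $\hat G_1,\dots,\hat G_K$. In $\mathbb G$ they satisfy
$$\hat V_k=\Theta(\hat a)+\rho_k(\hat G_k^{t-1}),\qquad \hat U_k=\Theta(\hat b)+\sum_{j\ne k}\rho_j(\hat G_j^{t-1}).$$
The true path gives the true values.

**(P2)** In each slot, the output and $E_t$ define a test on $(\hat V_k,\hat U_k)$ that the true values pass. Together with the true values, they determine $P_k$.

Call user $k$ *weak* if $n_k\ge m$ and *strong* otherwise; the names refer to the interference it suffers. We use the following notation.

| | weak user | strong user |
|---|---|---|
| louder and fainter signal $(x,y)$ | $(V_k,U_k)$ | $(U_k,V_k)$ |
| helpers $J_k$ | $\{k\}$ | $\{j:j\ne k\}$ |
| label rate $e_k$ of $y$ | $m-v_k$ | $v_k$ |
| levels $\sigma_k$ of $y$ visible in the test | $(2m-n_k)^+$ | $n_k$ |

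Let $M$ and $M'$ be the sizes of the label sets of $x$ and $y$, so that $MM'=|\mathcal A_k||\mathcal B_k|$. Define
$$\tau_k=\big(e_k-\sigma_k-C(J_k)\big)^+,\qquad R_k^*=(n_k-m)^++v_k-\tau_k. \tag{3}$$
For a weak user, $R_k^*$ is the smaller of the right sides of (2a) and (2b). For a strong user, it is the smaller of those of (2a) and (2c). It therefore suffices to approach $R^*$.

A path of length $t$ is *hidden* if $\hat G_j^t=G_j^t$ for every $j\in J_k$, and *exposed* otherwise.

**Lemma 1.** *Suppose that for each $k$, (P1) and (P2) hold and $H(E_t)\le H_k$ for all $t$. Suppose also that there is $w_k\ge1$ such that, conditioned on everything in the earlier slots:*

1. *a hidden path has on average at most $w_k$ one-slot extensions that pass the test and stay hidden;*
2. *an exposed path has on average at most $w_k$ one-slot extensions that pass the test.*

*Then the rates $\big(\log|\mathcal A_k|+\log L_k-\log w_k-H_k\big)^+$ per slot are simultaneously achievable.*

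*Proof.* Let $\alpha_t$ and $\beta_t$ be the expected numbers of hidden and exposed paths of length $t$ that pass all tests. Then $\alpha_0=1$ and $\beta_0=0$. An exposed path never becomes hidden, so
$$\alpha_t\le w_k\alpha_{t-1},\qquad \beta_t\le w_k\beta_{t-1}+MM'\alpha_{t-1}.$$
Hence $\alpha_\nu+\beta_\nu\le(1+\nu MM')w_k^\nu$.

Let $\Omega$ denote the codebook. The list of passing paths is a function of $(Y_k^\nu,E^\nu,\Omega)$. It contains the true path, which then determines $P_k^\nu$. By Jensen's inequality,
$$H(A_k^\nu,P_k^\nu\mid Y_k^\nu,E^\nu,\Omega)\le\nu\log w_k+\log(1+\nu MM').$$
Removing $E^\nu$ costs at most $\nu H_k$, so
$$\tfrac1\nu I(A_k^\nu,P_k^\nu;Y_k^\nu\mid\Omega)\ge\log|\mathcal A_k|+\log L_k-\log w_k-H_k-o(1).$$

For a fixed codebook, repeated runs of the $\nu$ slots form a memoryless IC with inputs $(A_k^\nu,P_k^\nu)$. Independent random outer codes, with interference treated as noise, achieve these $K$ mutual informations simultaneously. The region $\mathcal C$ is closed and convex, so their average over $\Omega$ is also achievable. Let $\nu\to\infty$. ∎

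**Remark 1.** For an exposed path, some helper's table is read at a history other than the true one. That entry affects $\hat x$, but it affects neither $\hat y$ nor any true signal of the slot. So for every extension, $\hat x$ is uniform in $\mathbb G$ and independent of $\hat y$ and of the test. This will give condition 2 under both models.

## V. Linear Deterministic Interference Channel

**Theorem 1.** *Under the linear deterministic model, $\mathcal C\subseteq\mathcal R$. If $n_k\ne m$ for all $k$, then $\mathcal C=\mathcal R$.*

**Remark 2.** The restriction is needed. If $n_k=m$ for all $k$, the outputs coincide and the capacity region is given by $\sum_kR_k\le m$.

### A. Outer-bound

The following claim is used under both models.

**Claim 1.** *Let $d_1,\dots,d_K\in[0,m]$, $u_k=\max_{l\ne k}d_l$ and $\mu_k=\max(m,n_k-m)$. Suppose that for every $k$*
$$R_k-c\le\max(n_k,m)-u_k, \tag{4a}$$
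$$R_k-c\le(n_k-m)^++d_k, \tag{4b}$$
$$R_k-c\le\mu_k+C_k+d_k-u_k, \tag{4c}$$
$$R_k-c\le n_k+\sum_{j\ne k}C_j. \tag{4d}$$
*Then $(R-c)^+\in\mathcal R$.*

*Proof.* Put $v_k=(m+d_k-u_k)/2\ge0$. Since $d_k\le u_l$ and $d_l\le u_k$, we have $v_k+v_l\le m$. The average of (4a) and (4b) is (2a) for $R_k-c$. Since $\mu_k=m+(n_k-2m)^+$, (4c) is (2b), and (4d) is (2c). The right sides of (2) are non-negative, so we may take positive parts. ∎

Let $Q_k=\mathbf S^{\bar n-m}X_k$ and
$$d_k=\tfrac1NH(Q_k^N\mid W_{-k})\in[0,m].$$
By induction on $t$, the pair $(W_{-k},Q_k^{t-1})$ determines $Y_j^{t-1}$ and $X_j^t$ for all $j\ne k$. We prove (4) with $c=\epsilon_N$, the vanishing term in Fano's inequality.

**Proof of (4a):** Let $l\ne k$. Given $W_{-l}$ and $Q_l^{t-1}$, the output $Y_{k,t}$ reveals $Q_{l,t}$. So $(W_{-l},Y_k^N)$ determines $Q_l^N$, and
$$H(Y_k^N\mid W_k)\ge H(Y_k^N\mid W_{-l})\ge Nd_l .$$
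Fano's inequality gives
$$N(R_k-\epsilon_N)\le H(Y_k^N)-Nu_k. \tag{5}$$
Now use $H(Y_{k,t})\le\max(n_k,m)$.

**Proof of (4b):** The pair $(W_{-k},Q_k^N)$ determines the other inputs and the top $m$ levels of $X_k^N$. Hence
$$N(R_k-\epsilon_N)\le H(Y_k^N\mid W_{-k})\le Nd_k+N(n_k-m)^+.$$

**Proof of (4c):** Given $Q_{k,t}$, only the lowest $\mu_k$ levels of $Y_{k,t}$ can be unknown. So $H(Y_k^N)\le H(Q_k^N)+N\mu_k$. As in [3], we use that $Q_k^N$ is a function of $(W_k,F_k^N)$:
$$H(Q_k^N)=Nd_k+I(Q_k^N;W_{-k})\le Nd_k+I(F_k^N;W_{-k}\mid W_k)\le Nd_k+NC_k.$$
Substitute into (5).

**Proof of (4d):** The pair $(W_{-k},F_{-k}^N)$ determines the other inputs. Hence $H(Y_k^N\mid W_{-k})\le H(F_{-k}^N)+Nn_k$.

Since $\mathcal R$ is closed, Claim 1 gives $\mathcal C\subseteq\mathcal R$.

### B. Achievability

A slot consists of $\ell$ channel uses, and $\mathbb G=\mathbb F_2^{m\ell}$. User $j$ sends $V_j$ on its top $m$ levels and $P_j$ on the next $(n_j-m)^+$ levels.

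Labels also lie in $\mathbb F_2^{m\ell}$, and $\Theta$ is a uniform square matrix. The set $\mathcal A_j$ consists of the vectors supported on the first $\lfloor v_j\ell\rfloor$ coordinates. Since $v_j\le m-v_k$ for $j\neq k$, we can take $\mathcal B_k$ to be the vectors supported on the first $\lfloor(m-v_k)\ell\rfloor$ coordinates. Thus $MM'\le2^{m\ell}$ and $M'\le2^{e_k\ell}$.

Let $\chi_j$ be a uniform $\lfloor C_j\ell\rfloor\times m\ell$ matrix. Receiver $j$ applies it to the lowest $m$ levels of its output. These levels equal $T$ plus a term known to transmitter $j$, which therefore obtains $G_j=\chi_jT$. So (P1) holds with no side information and $\hat G_j=\chi_j(\hat V_k+\hat U_k)$.

The output $Y_k$ occupies $\max(n_k,m)$ levels. The upper $m$ of them equal $x+\Sigma y$, where $\Sigma$ shifts down by $|n_k-m|$ in each channel use. The test is that $\hat x+\Sigma\hat y$ equals this value, and (P2) follows. The map $\Sigma$ has rank $\sigma_k\ell$. It is nilpotent because $n_k\ne m$, so $I+\Sigma$ is invertible.

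By Remark 1, an exposed path has on average $MM'2^{-m\ell}\le1$ passing extensions.

Now consider a hidden path. Let $(a,b)$ be the difference between the labels of $x$ and $y$ in two passing extensions. The table entries cancel, so
$$\Theta a+\Sigma\Theta b=0. \tag{6}$$
Let $N_1$ be the number of solutions of (6), and let $N_0$ be the number that also satisfy $\Theta(a+b)=0$. At most $N_1$ extensions pass, and at most $N_0$ of them have $\hat V_k+\hat U_k=T$. Each of the others stays hidden with probability
$$\prod_{j\in J_k}2^{-\lfloor C_j\ell\rfloor}\le\min\big(1,2^{K-C(J_k)\ell}\big).$$

If $a\ne0$, then (6) has probability $2^{-m\ell}$. For $b\ne a$ this holds because $\Theta a$ is uniform and independent of $\Theta b$. For $b=a$ it holds because $I+\Sigma$ is invertible. If $a=0$ and $b\ne0$, then (6) has probability $2^{-\sigma_k\ell}$, while $\Theta(a+b)=0$ has probability $2^{-m\ell}$. Therefore
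$$\mathbb EN_0\le2,\qquad \mathbb EN_1\le2+2^{(e_k-\sigma_k)\ell}.$$

Lemma 1 applies with $w_k=4+2^{K+\tau_k\ell}$ and $H_k=0$. Dividing by $\ell$ and letting $\ell\to\infty$ gives the rates (3). This completes the proof of Theorem 1. ∎

**Corollary 1.** *If $n_k=n\ne m$ and $C_k=C$ for all $k$, the symmetric capacity is*
$$C_{\sf sym}=\begin{cases}\min\{n-\frac m2,\ \max(m,n-m)+C\},&m<n,\\[2pt] \min\{\frac m2,\ n+(K-1)C\},&m>n.\end{cases} \tag{7}$$

*Proof.* Some $v_k$ is at most $m/2$, and the choice $v_k=m/2$ for all $k$ is allowed. Substitute it into (2). ∎

We compare (7) with the conjectured value (1).

- **Case 1** ($m<2n/3$): The conjecture holds. A user gains only from its own feedback link.
- **Case 2** ($2n/3\le m\le2n$): Feedback does not increase the symmetric capacity, and the conjecture holds.
- **Case 3** ($m>2n$): The conjecture fails whenever $K\ge3$ and $0<C<m/2-n$. A rate of $(m/2-n)/(K-1)$ per link already attains $C_\infty$.

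## VI. Gaussian Interference Channel

We first show that $\mathcal R$ is an outer-bound up to a constant, and then adapt the scheme of Section IV.

We use two standard facts [17]. A Gaussian vector maximizes differential entropy for a given covariance. An integer random variable of variance at most $\sigma^2$ has entropy at most $\frac12\log\big(2\pi e(\sigma^2+\frac1{12})\big)$. By concavity, both apply to time averages.

### A. Outer-bound

**Theorem 2.** *For all gains and feedback rates, every $R\in\mathcal C$ satisfies $(R-4-2\log K)^+\in\mathcal R$.*

*Proof.* Let $\eta=\frac12\log2\pi e$ and define
$$Nd_k=h(Y_{-k}^N\mid W_{-k})-N(K-1)\eta .$$
The pair $(W_{-k},Y_{-k}^{t-1})$ determines $X_{j,t}$ for all $j\ne k$. Given this pair, $Y_{-k,t}$ is a known shift of $(gX_{k,t}+Z_{j,t})_{j\ne k}$. Also $h(Y_{-k}^N\mid W_1,\dots,W_K)\ge N(K-1)\eta$. It follows that
$$0\le\tfrac1NI(W_k;Y_{-k}^N\mid W_{-k})\le d_k\le\tfrac12\log\big(1+(K-1)g^2\big)\le m+\tfrac12\log K. \tag{8}$$
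Put $u_k=\max_{l\ne k}d_l$. We prove the four bounds in (4), each up to a constant and the term $\epsilon_N$.

**Proof of (4a):** Fix $l\ne k$. For $j\ne k,l$,
$$Y_j-Y_k=(h_j-g)X_j-(h_k-g)X_k+Z_j-Z_k .$$
The $K-2$ noise differences have a covariance matrix of determinant $K-1$. Expand $h(Y_{-l}^N\mid W_{-l})$ by taking $Y_k^N$ first and then the remaining outputs in time order. This gives
$$h(Y_{-l}^N\mid W_{-l})\le h(Y_k^N\mid W_k)+N(K-2)\eta+\tfrac N2\log K .$$
By Fano's inequality,
$$R_k-\epsilon_N\le\tfrac1Nh(Y_k^N)-\eta-u_k+\tfrac12\log K. \tag{9}$$
The average second moment of $Y_k$ is at most $(1+K^2)2^{2\max(n_k,m)}$. So (4a) holds with the constant $c_1=\frac12\log K+\frac12\log(1+K^2)$.

**Proof of (4b):** Giving all outputs and $W_{-k}$ to receiver $k$ yields
$$N(R_k-\epsilon_N)\le h(Y_1^N,\dots,Y_K^N\mid W_{-k})-NK\eta=Nd_k+h(Y_k^N\mid Y_{-k}^N,W_{-k})-N\eta .$$
The conditioning in the last entropy reveals the other inputs and $gX_k+Z_j$ for some $j\ne k$. Subtract from $Y_k$ the interference and $\frac{h_kg}{1+g^2}(gX_k+Z_j)$. The remainder has average second moment at most
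$$1+\frac{h_k^2}{1+g^2}\le2\cdot2^{2(n_k-m)^+}.$$
So (4b) holds with the constant $\frac12$.

**Proof of (4c):** Let $Q_t=\lfloor2^mX_{k,t}\rfloor$. If $g\ge1$, the integer $Q_t-\lfloor gX_{k,t}+Z_{j,t}\rfloor$ has second moment at most $4$. If $g<1$, then $Q_t$ itself has average second moment at most $4$. In both cases $H(Q^N\mid Y_{-k}^N,W_{-k})\le3.1N$. Since $Q^N$ is a function of $(W_k,F_k^N)$, (8) gives
$$H(Q^N)\le I(W_k,F_k^N;Y_{-k}^N,W_{-k})+3.1N\le N(d_k+C_k+3.1).$$
The average second moment of $Y_k-h_k2^{-m}Q$ is at most $(1+K^2)2^{2\mu_k}$. Use $h(Y_k^N)\le H(Q^N)+h(Y_k^N\mid Q^N)$ in (9). Then (4c) holds with the constant $c_1+3.1$.

**Proof of (4d):** Expand $I(W_k;Y_k^N,F_{-k}^N\mid W_{-k})$ in time order. The feedback symbols contribute at most $N\sum_{j\ne k}C_j$. The pair $(W_{-k},F_{-k}^{t-1})$ determines the interference at time $t$, so the outputs contribute at most $\frac N2\log(1+h_k^2)\le N(n_k+\frac12)$.

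Finally, replace each $d_k$ by $\min(d_k,m)$. By (8), this costs at most $\frac12\log K$ in each bound. Since $c_1+3.1+\frac12\log K<4+2\log K$, Claim 1 completes the proof. ∎

### B. Achievability Strategy

Over the reals, the desired signal and the aligned interference can cancel when the ratio of their gains is near a simple fraction. Let
$$\gamma_k=\frac{\min(h_k,g)}{\max(h_k,g)} ,$$
and fix an integer $s\ge1$.

**Definition 2.** A ratio $\gamma\in(0,1]$ is *$s$-regular* at gain $g$ if
$$|p-\gamma q|\ge\frac1{(pq)^s\sqrt g}$$
for all positive integers $p,q$ with $(pq)^s\le\sqrt g$. The channel is *$s$-admissible* if $g\le4$, or if every user $k$ satisfies at least one of the following:

- **(A)** $\gamma_k$ is $s$-regular;
- **(B)** $1-\gamma_k\ge g^{-1/2}$ and $C(J_k)\ge m/2$.

Taking $p=q=1$ shows that (A) also implies $1-\gamma_k\ge g^{-1/2}$.

#### 1) A counting lemma

Our labels are integer vectors of dimension $r=2s+4$, and $\Theta(a)=\theta\cdot a \bmod 1$ with $\theta$ uniform on $[0,1)^r$. In this dimension few pairs of labels are parallel, which keeps the exceptional set small.

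Let $\varepsilon=1/g$. For $a,b\in\mathbb Z^r$, let $\mathcal E_\gamma(a,b)$ be the event that there are $x,y\in(-1,1)$ with
$$x\equiv\theta\cdot a,\quad y\equiv\theta\cdot b\pmod1,\qquad|x+\gamma y|<\varepsilon .$$

**Lemma 2.** *Let $g\ge1$ and $0<\gamma\le1-\sqrt\varepsilon$. Let $a$ and $b$ range over the difference sets of two integer cubes with $M$ and $M'$ points, where $\varepsilon MM'\le\Lambda$ and $\Lambda\ge1$. Let $N_1$ count the pairs for which $\mathcal E_\gamma(a,b)$ occurs, and $N_0$ those for which both $\mathcal E_\gamma(a,b)$ and $\mathcal E_1(a,b)$ occur. Then*
$$\mathbb EN_0\le13\cdot4^r\Lambda,\qquad \mathbb EN_1\le(11+6\kappa)4^r\Lambda+2^{r+1}M'\min(1,\varepsilon/\gamma),$$
*where $\kappa=1$ if $\gamma$ is $s$-regular and $\kappa=\sqrt g$ otherwise.*

The proof is in Appendix A.

#### 2) The achievable region

**Theorem 3.** *If the channel is $s$-admissible, then every $R\in\mathcal R$ satisfies*
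$$\big(R-8K-(2s+6)\log(16K)\big)^+\in\mathcal C .$$

*Proof.* If $g\le4$, then $R_k\le n_k+2$ on $\mathcal R$. Gaussian codes with interference treated as noise achieve at least $n_k-2-\frac12\log K$, which suffices. From now on let $g>4$, so that $g=2^m$.

**Codebook Generation and Encoding:** A slot is one channel use, and $\mathbb G=\mathbb R/\mathbb Z$. We represent $V_j$ in $[-\frac12,\frac12)$ and take $U_k$ and $T$ to be the real sums of these representatives.

Let $\mathcal A_j$ and $\mathcal B_k$ be cubes $\{0,\dots,\ell-1\}^r$ with sides $\lceil2^{v_j/r}\rceil$ and $K\lceil2^{(m-v_k)/r}\rceil$, respectively. Then $\mathcal B_k$ contains every sum of the other users' labels. With $\Lambda=(4K)^r$,
$$|\mathcal A_k|\ge2^{v_k},\qquad\varepsilon MM'\le\Lambda,\qquad M'\le\Lambda2^{e_k}.$$

Let $L_j=\lceil h_j/(2g)\rceil$, and let $h_jP_j$ be uniform on $\{0,\dots,L_j-1\}$. Then
$$0\le gP_j<\tfrac12,\qquad \log L_j\ge(n_j-m)^+-1,\qquad L_j\le\varepsilon\max(h_j,g). \tag{10}$$
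User $j$ sends $X_j=V_j+P_j$, which satisfies $|X_j|\le1$.

**Feedback Strategy:** Let $D_j=\lfloor2^{C_j}\rfloor$, and let $\omega_j$ be uniform on $[0,1)$. For an integer $z$, put
$$\chi_j(z)=\lfloor D_j\omega_jz\rfloor\bmod D_j .$$
Modulo $D_j$, the difference $\chi_j(z)-\chi_j(z')$ equals $\chi_j(z-z')$ or $\chi_j(z-z')+1$. If $\chi_j(z)=\chi_j(z')$, then $\omega_j(z-z')$ is within $1/D_j$ of an integer. For a given nonzero value of $z-z'$, the latter event has probability at most $2/D_j\le4\cdot2^{-C_j}$.

Receiver $j$ returns $\chi_j(\lfloor Y_j\rfloor)$, and transmitter $j$ subtracts $\chi_j(\lfloor(h_j-g)X_j\rfloor)$ modulo $D_j$. Let $\xi=\lfloor g\sum_iP_i\rfloor$. Since $Y_j=(h_j-g)X_j+gT+g\sum_iP_i+Z_j$, the result is
$$G_j=\chi_j\big(\lfloor gT\rfloor+\xi+\lfloor Z_j\rfloor+f_j\big)+f_j'\pmod{D_j}, \tag{11}$$
with carries $f_j\in\{0,1,2,3\}$ and $f_j'\in\{0,1\}$.

**Decoding:** Let $Z_k'=Z_k+g\sum_{j\ne k}P_j$. The side information of receiver $k$ in a slot is
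$$E=\Big(\xi,\ \lfloor U_k\rfloor,\ \lfloor Z_k'\rfloor,\ \big(\lfloor Z_j\rfloor,f_j,f_j'\big)_{j=1}^K\Big).$$
Each of $\xi$ and $\lfloor U_k\rfloor$ takes at most $K$ values. Given $\xi$ and $\lfloor Z_k\rfloor$, the integer $\lfloor Z_k'\rfloor$ takes at most three. The variance of $\lfloor Z_j\rfloor$ is at most $9/4$, so its entropy is below $3$. Hence we may take
$$H_k=6K+2\log K+2 .$$

The receiver lifts $\hat V_k$ to $[-\frac12,\frac12)$ and $\hat U_k$ to $[\lfloor U_k\rfloor,\lfloor U_k\rfloor+1)$. It computes $\hat G_j$ from (11) with $\hat T=\hat V_k+\hat U_k$ in place of $T$. This gives (P1). The test is
$$Y_k-\lfloor Z_k'\rfloor-h_k\hat V_k-g\hat U_k\in[0,L_k).$$
For the true values, the integer part of the left side is $h_kP_k$, which gives (P2). By (10), the test confines $\hat x+\gamma_k\hat y$ to a half-open interval of length at most $\varepsilon$.

**Counting Extensions:** By Remark 1, an exposed path has on average at most $\varepsilon MM'\le\Lambda$ passing extensions.

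For a hidden path, condition on the current $\theta$, tables, labels, private symbols and noises. These decide which extensions pass, and they are independent of the current $\omega_j$. If two extensions pass, their label difference $(a,b)$ satisfies $\mathcal E_{\gamma_k}(a,b)$, because the table entries cancel. If both also have $\lfloor g\hat T\rfloor=\lfloor gT\rfloor$, it satisfies $\mathcal E_1(a,b)$ as well. So at most $N_1$ extensions pass, and at most $N_0$ of them have $\lfloor g\hat T\rfloor=\lfloor gT\rfloor$.

Any other passing extension stays hidden only if $\omega_j(\lfloor g\hat T\rfloor-\lfloor gT\rfloor)$ is within $1/D_j$ of an integer for every $j\in J_k$. This condition does not involve the carries, and its probability is at most $4^K2^{-C(J_k)}$.

We have $\min(1,\varepsilon/\gamma_k)=2^{-\sigma_k}$ for both weak and strong users. Under either (A) or (B), $\kappa2^{-C(J_k)}\le1$. Lemma 2 now gives
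$$\mathbb EN_0+4^K2^{-C(J_k)}\,\mathbb EN_1\le4^{r+K}\Lambda\,(13+17+2\cdot2^{\tau_k}).$$
So Lemma 1 applies with $w_k=32\cdot4^K(16K)^r2^{\tau_k}$. The resulting rate of user $k$ is at least
$$R_k^*-1-\big(5+2K+r\log(16K)\big)-(6K+2\log K+2)=R_k^*-8K-(r+2)\log(16K).$$
Since $r+2=2s+6$, the proof is complete. ∎

#### 3) The gap

Theorems 2 and 3 together give the main Gaussian result.

**Theorem 4.** *For every $s$-admissible Gaussian channel, the outer-bound of Theorem 2 and the inner-bound of Theorem 3 determine the capacity region to within*
$$8K+(2s+8)\log(16K)$$
*bits per user.*

The next corollary shows how little admissibility excludes. It is proved in Appendix B.

**Corollary 2.** *Let $g>4$.*

1. *For $0<\gamma_0\le\frac12$, the ratios in $[\gamma_0,2\gamma_0]$ that are not $1$-regular form a fraction at most $27\,\mathsf{INR}^{-1/4}$ of that interval.*
2. *Almost every fixed $\gamma\in(0,1)$, and every algebraic irrational one, is $1$-regular for all large $g$.*
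3. *Every $\gamma\le\frac12g^{-1/(2s)}$ is $s$-regular.*
4. *Let $\mathsf{SNR}_k=\mathsf{SNR}\ge1$ and $\mathsf{INR}=\mathsf{SNR}^\alpha$ with $0<\alpha\ne1$. Then $\mathcal R$ approximates $\mathcal C$ to within a constant that depends only on $K$ and $\alpha$, with no exceptional set. If $C_k=\frac\beta2\log\mathsf{SNR}$ for all $k$, then*
$$\lim_{\mathsf{SNR}\to\infty}\frac{C_{\sf sym}}{\frac12\log\mathsf{SNR}}=\begin{cases}\min\{1-\frac\alpha2,\ \max(\alpha,1-\alpha)+\beta\},&\alpha<1,\\[2pt] \min\{\frac\alpha2,\ 1+(K-1)\beta\},&\alpha>1.\end{cases}$$

In particular, the Gaussian version of (1) is exceeded by an unbounded amount when $K\ge3$, $\alpha>2$ and $0<\beta<\alpha/2-1$.

**Remark 3 (Unlimited feedback).** The proofs of (4a) and (4b) do not use the feedback rates, and $C_k=m$ for all $k$ makes (2b) and (2c) redundant. So Theorem 4 also covers perfect output feedback. There it requires only $1-\gamma_k\ge\mathsf{INR}^{-1/4}$ for all $k$.

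**Remark 4 (Necessity of an exceptional set).** Let $K\ge3$, remove the feedback, and let the gains grow with fixed rational ratios. Then $\mathcal R$ has $K/2$ degrees of freedom, while the channel has strictly fewer [11]. So no constant gap to $\mathcal R$ can hold for all gains and feedback rates.

## VII. Concluding Remarks

We have found the capacity region of the $K$-user IC with equal cross gains and rate-limited feedback. The result is exact under the linear deterministic model when no direct gain equals the cross gain, and it holds to within a constant for admissible Gaussian channels. A user under weak interference is helped by its own feedback link. A user under strong interference is helped by the pooled links of all the others.

Two limitations remain. Our gap is linear in $K$, because each feedback link pays a constant for rounding and noise, whereas earlier gaps for the symmetric rate are logarithmic in $K$. We also do not determine the capacity at the exceptional ratios, where Remark 4 shows that a different outer-bound can be needed.

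## Appendix A: Proof of Lemma 2

We first bound $\Pr[\mathcal E_\gamma(a,b)]$ for any $\gamma\in(0,1]$ and $(a,b)\ne(0,0)$.

**Case (a): $a$ and $b$ are linearly independent.** The pair $(\theta\cdot a,\theta\cdot b)$ is uniform modulo one. There are at most two choices of $y$, and each confines $x$ to an interval of length $2\varepsilon$. The probability is at most $4\varepsilon$.

**Case (b): $b=0$.** Then $y=0$, and the probability is at most $2\varepsilon$.

**Case (c): $a=0$.** Then $x=0$, and the probability is at most $2\min(1,\varepsilon/\gamma)$.

**Case (d): $a$ and $b$ are nonzero and parallel.** Write $(a,b)=(pt,qt)$, where $t\in\mathbb Z^r\setminus\{0\}$ and $p,q$ are coprime with $q>0$. Put $\lambda=|p+\gamma q|$. We claim that
$$\Pr[\mathcal E_\gamma(a,b)]\le8\varepsilon+2\min(1,\varepsilon/\lambda). \tag{12}$$

We may assume $\lambda>0$. The variable $\phi=\theta\cdot t$ is uniform modulo one. On the event, $x=p\phi-i$ and $y=q\phi-j$ for some integers $i,j$. The integer $z=pj-qi$ satisfies
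$$z=qx-py=q(x+\gamma y)-(p+\gamma q)y .$$
So $|z|<q\varepsilon+\lambda$, and for a given $z$ the value $y$ lies in an interval of length at most $\min(2,2q\varepsilon/\lambda)$.

Two pairs $(i,j)$ with the same $z$ differ by an integer multiple of $(p,q)$, which amounts to shifting $\phi$ by an integer. Each $z$ therefore accounts for probability at most $\min(2/q,2\varepsilon/\lambda)$. The total is at most
$$(2q\varepsilon+2\lambda+1)\min(2/q,2\varepsilon/\lambda)\le8\varepsilon+2\varepsilon/\lambda .$$
A probability is also at most one, so (12) follows. If $p>0$, then $\lambda\ge1$ and the bound is at most $10\varepsilon$.

**Counting pairs.** Let the cubes have sides $\ell$ and $\ell'$. There are at most $4^rMM'$ pairs $(a,b)$, and at most $2^rM'$ of them have $a=0$.

Fix $(p,q)$ in Case (d). A nonzero $t$ with $|p|\,\|t\|_\infty<\ell$ exists only if $|p|<\ell$, and then there are at most $(3\ell/|p|)^r$ such vectors. The same holds for $q$ and $\ell'$. Taking the geometric mean of the two bounds, the number of $t$ is at most
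$$3^r\sqrt{MM'}\,(|p|q)^{-s-2}\le3^r\sqrt{\Lambda/\varepsilon}\,(|p|q)^{-s-2}. \tag{13}$$

**Bound on $N_1$.** Add the contributions of $(0,0)$ and of Cases (a)–(d), writing a negative $p$ as $-p$:
$$\mathbb EN_1\le1+10\cdot4^r\Lambda+2^{r+1}M'\min(1,\varepsilon/\gamma)+2\cdot3^r\sqrt{\Lambda/\varepsilon}\sum_{p,q\ge1}\frac{\min\big(1,\varepsilon/|p-\gamma q|\big)}{(pq)^{s+2}} .$$
Each numerator is at most $\kappa(pq)^s\sqrt\varepsilon$. This is immediate if $\kappa=\sqrt g$ or $(pq)^s>\sqrt g$, and otherwise it is the definition of $s$-regularity. Since $\sum_{p,q\ge1}(pq)^{-2}<3$, the last term is at most $6\kappa\,3^r\sqrt\Lambda$. The stated bound follows.

**Bound on $N_0$.** If $a\ne-b$, apply Cases (a)–(d) to $\mathcal E_1(a,b)$. In Case (d) we have $\lambda=|p+q|\ge1$, so the probability is at most $10\varepsilon$ in every case.

If $a=-b\ne0$, apply (12) to $\mathcal E_\gamma(a,b)$ with $\lambda=1-\gamma\ge\sqrt\varepsilon$. The probability is at most $8\varepsilon+2\sqrt\varepsilon$, and by (13) there are at most $3^r\sqrt{\Lambda/\varepsilon}$ such pairs. Hence
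$$\mathbb EN_0\le1+10\cdot4^r\Lambda+2\cdot3^r\sqrt\Lambda\le13\cdot4^r\Lambda .\qquad∎$$

## Appendix B: Proof of Corollary 2

Since $g>4$, a pair $(p,q)$ can violate regularity only if $|p-\gamma q|<\frac12$. In that case $p/2<\gamma q<2p$.

**Part 1.** The pair $(p,q)$ excludes an interval of ratios of length $2/(pq^2\sqrt g)$. This interval meets $[\gamma_0,2\gamma_0]$ only if $q>p/(4\gamma_0)$. Using $\sum_{q>x}q^{-2}\le2/x$, the excluded length is at most
$$\sum_{p\ge1}\frac{2}{p\sqrt g}\cdot\frac{8\gamma_0}{p}<\frac{27\gamma_0}{\sqrt g}.$$

**Part 2.** For almost every $\gamma$, the Borel–Cantelli lemma gives $c>0$ such that $|p-\gamma q|\ge cq^{-2}$ for all $p,q\ge1$. Roth's theorem [18] gives the same for algebraic irrational $\gamma$. For a pair with $\gamma q<2p$, this lower bound exceeds $c\gamma/(2pq)$. So $\gamma$ is $1$-regular once $\sqrt g\ge2/(c\gamma)$.

**Part 3.** If $(pq)^s\le\sqrt g$, then $q\le g^{1/(2s)}$ and $\gamma q\le\frac12$. So $|p-\gamma q|\ge\frac12$.

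**Part 4.** Here $\gamma_k=g^{-|1-\alpha|/\alpha}$. Choose an integer $s>\alpha/(2|1-\alpha|)$. By Part 3, the channel is $s$-admissible once $\mathsf{SNR}$ exceeds a threshold that depends only on $\alpha$, and Theorem 4 applies. Below the threshold, (2a) and Theorem 2 bound both $\mathcal R$ and $\mathcal C$ in terms of $K$ and $\alpha$. The limit follows by putting $v_k=m/2$ in (2), as in Corollary 1. ∎
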